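\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lb}{\mathrm{L}}
\newcommand{\Hs}{\mathrm{H}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{Propo}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{question}{Question}

\title{From non-local to local triangular cross-diffusion systems:\\ the sharp threshold for unbounded coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine how fast the diffusion rates of conservative, strictly triangular cross-diffusion systems may grow if the non-local models of Fontbona and Méléard are always to have a local limit. For continuous rates dominated by a concave function $g$ of the densities, the necessary and sufficient condition is the divergence of $\int^\infty \dd s/(s\sqrt{g(s)})$. The critical growth is thus the square of the logarithm. Beyond it, the local system can have several non-negative solutions, between which the non-local solutions oscillate for every choice of mollifier. The same condition governs uniqueness for the Kolmogorov equation $\partial_t z=\Delta(\mu z)$ and for its dual, in every dimension. This settles a question of Moussa: uniqueness can fail for a coefficient $\mu\geq1$ lying in all $\Lb^p$ spaces, $p<\infty$, and it holds whenever $\exp(c\sqrt\mu)$ is integrable for some $c>0$.
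\end{abstract}

\section{Introduction}
In the model of Shigesada, Kawasaki and Teramoto \cite{skt} (SKT), individuals diffuse at a rate that depends on the population densities at their position. Without births and deaths, systems of this type read
\begin{equation}\label{eq:skt}
\partial_t u_i-\Delta\big[a_i(u_1,\dots,u_I)\,u_i\big]=0,\qquad 1\leq i\leq I.
\end{equation}
The original model has two species and affine rates. Its global weak solutions were built by Chen and Jüngel \cite{cj} by means of an entropy, and global classical solutions are the subject of a recent preprint of Bai, Guo and Zhou \cite{bgz}. For general rates the entropy is supplemented, as in \cite{dlm}, by the duality lemma of Pierre and Schmitt \cite{ps}. This lemma treats each line of \eqref{eq:skt} as a \emph{Kolmogorov equation}
\begin{equation}\label{eq:kol}
\partial_t z-\Delta(\mu z)=0,\qquad z(0,\cdot)=z^0,
\end{equation}
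and bounds $\mu^{1/2}z$ in $\Lb^2$ using no information on $\mu$ other than its $\Lb^1$ norm.

\medskip

Starting from an individual-based model, Fontbona and Méléard \cite{fm} obtained a version of \eqref{eq:skt} in which the rates are evaluated at spatial convolutions of the densities. They asked what happens when the kernels shrink to Dirac masses. Moussa \cite{mou} studied this problem on the torus for \emph{strictly triangular} systems. In the conservative case these are
\begin{equation}\label{eq:nl}
\partial_t u_i-\Delta\big[a_i(t,x,u_{i+1}\star\rho_{i+1},\dots,u_I\star\rho_I)\,u_i\big]=0,\qquad 1\leq i\leq I,
\end{equation}
with formal limit
\begin{equation}\label{eq:loc}
\partial_t u_i-\Delta\big[a_i(t,x,u_{i+1},\dots,u_I)\,u_i\big]=0,\qquad 1\leq i\leq I.
\end{equation}
He justified the limit along subsequences, with reaction terms allowed, for $\Lb^2$ data and continuous rates lying between two positive constants. Later works treat non-triangular systems using additional structure: kernels that preserve an entropy \cite{dm}, or regularity and smallness \cite{cdhj}. See also \cite{bmm} for a lattice model.

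The upper bound on the rates enters \cite{mou} through uniqueness for the dual of \eqref{eq:kol}. To remove it, Moussa raised the following problem \cite[Question 1]{mou}.

\begin{question}
Let $\mu\in\Lb^1(Q_T)$, where $Q_T=(0,T)\times\T^N$, have a positive lower bound. Suppose that
\[
\Phi\in\Lb^\infty(0,T;\Hs^1)\cap\Lb^2(0,T;\Hs^2)\cap\mathscr C^0([0,T];\Lb^2),
\]
that $\mu^{-1/2}\partial_t\Phi$ and $\mu^{1/2}\Delta\Phi$ lie in $\Lb^2(Q_T)$, and that
\[
\partial_t\Phi+\mu\Delta\Phi=0,\qquad \Phi(T,\cdot)=0.
\]
Must $\Phi$ vanish?
\end{question}

The answer is positive if $\mu$ is bounded, depends on only one of the variables $t$ and $x$, or is an $A_2$ weight \cite{mou}. Belaribi and Russo \cite{br} prove uniqueness for \eqref{eq:kol} with unbounded coefficients, but they require $\mu z$, and not only $\mu^{1/2}z$, to be square integrable. In the negative direction, Krylov \cite{kry} found non-uniqueness for bounded coefficients, with $\Delta\Phi\in\Lb^p$ and $p<3/2$. Dong and Li \cite{dl} showed that, in dimension one and for $1\leq\mu\leq K$, the interval of exponents around $p=2$ for which $\Lb^p$ estimates always hold has length of order $K^{-1/2}$. These examples do not affect uniqueness in the energy class, which always holds for bounded coefficients.

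\medskip

We show that the answer to the Question is negative, and that the failure reaches the problem of Fontbona and Méléard itself: \emph{the solutions of \eqref{eq:nl} need not have a limit}. In our example, one population behaves approximately as if its diffusivity were $2$ along one sequence of interaction ranges, and as if it were $3$ along another. We also locate the exact boundary of this phenomenon. It is excluded for all rates $a_i\lesssim g(|u|)$ if and only if
\begin{equation}\label{eq:L}
\int_1^\infty\frac{\dd s}{s\sqrt{g(s)}}=\infty.\tag{L}
\end{equation}

For the positive part, we prove that the duality identity has no defect under \eqref{eq:L}. We truncate a solution at a height $\lambda$ and correct the error with a heat operator whose diffusivity grows with $\lambda$. We then average over $\lambda$. Truncation goes back to Acerbi and Fusco \cite{af}. Exponential integrability plays a comparable role in Zhikov's work on weighted Sobolev spaces \cite{zhi} and for mappings of finite distortion \cite{dav,kkmoz}, where divergence conditions analogous to \eqref{eq:L} are known to be sharp. Here the freedom to change the reference diffusivity produces the square root.

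For the negative part we use two classical homogenization rules \cite{blp}: oscillations of $\mu$ in time give an arithmetic mean, and oscillations in space a harmonic mean. When \eqref{eq:L} fails, infinitely many alternating means do not determine the effective diffusivity. It still depends on the value put in the innermost layer, although the volume of that layer tends to zero. We arrange that the interaction range selects this value. The construction is a relative of the staircase laminates of Astala, Faraco and Székelyhidi \cite{afs}, whose parabolic version, with separate perturbations in $t$ and $x$, appears in \cite{dl}. The conclusion recalls Nadirashvili's example \cite{nad} for uniformly elliptic matrices in dimension at least three. Our coefficient is scalar, and one space dimension suffices.

\medskip

The results are stated in Section~\ref{sec:state}. Section~\ref{sec:kol} contains the linear theory, and Section~\ref{sec:proof} the proofs of the theorems. Section~\ref{sec:com} discusses their scope. Two standard tools are recalled in the Appendix.

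\section{Notations and main results}\label{sec:state}
\subsection{Notations}
We fix $T>0$ and $N\geq1$, and set $\T^N=\R^N/\mathbb Z^N$. The norm of $\Lb^p(Q_T)$ is $\|\cdot\|_p$. For a distribution $w$ on $\T^N$ we put
\[
\|w\|_{-1}^2=|\widehat w(0)|^2+\sum_{j\neq0}\frac{|\widehat w(j)|^2}{4\pi^2|j|^2},
\]
and $X=\Lb^2(0,T;\Hs^{-1}(\T^N))$ carries the corresponding norm. Thus $\|\cdot\|_X\leq\|\cdot\|_2$.

Convolutions act on $x$ only. A \emph{kernel} is a smooth probability density on $\T^N$. A \emph{mollifier} is a probability density $\rho\in\mathscr C_c^\infty(\R^N)$, and we write $\rho_\ep=\ep^{-N}\rho(\cdot/\ep)$.

Throughout, $g:[0,\infty)\to[1,\infty)$ is concave and non-decreasing. In particular $g(\lambda s)\leq\lambda g(s)$ for $\lambda\geq1$. We denote by $\mathscr A_g$ the set of measurable functions $\mu$ on $Q_T$ such that
\[
C^{-1}\leq\mu\leq C\,g(V)
\]
for some constant $C\geq1$ and some non-negative $V\in\Lb^2(Q_T)$. Note that $\mathscr A_g\subset\Lb^2(Q_T)$.

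\subsection{Statements}
All equations are understood in the sense of distributions (Definition~\ref{def:sol}). Our first two theorems form a dichotomy.

\begin{thm}\label{thm:pos}
Assume \eqref{eq:L}. Let the functions $a_i$ be continuous on $\overline{Q_T}\times\R^{I-i}$, with
\[
C^{-1}\leq a_i(t,x,s)\leq C\,g(|s|),
\]
and fix non-negative initial data in $\Lb^2(\T^N)$. Then \eqref{eq:loc} has exactly one non-negative solution $u$. For any sequences of kernels $\rho_i^n$ converging weakly to the Dirac mass, \eqref{eq:nl} has exactly one non-negative solution $u^n$, and the whole sequence $(u^n)_n$ converges to $u$ in $\Lb^2(Q_T)$.
\end{thm}

\begin{thm}\label{thm:neg}
Assume that \eqref{eq:L} fails. Fix a non-negative $u^{in}\in\Lb^\infty(\T^N)$, a non-empty finite set $\mathcal K\subset(1,\infty)$, and $\delta\in(0,1)$. There exist $a\in\mathscr C^\infty(\R)$, $b\in\mathscr C^0(\overline{Q_T})$ and a constant $v^{in}>0$, with
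\[
1\leq a(s)\leq C\,g(|s|),\qquad |b-1|\leq\delta,
\]
for which the following holds. Let $\rho$ be any mollifier, and let $(u^\ep,v)$ be the non-negative solution of
\begin{equation}\label{eq:two}
\partial_t u^\ep-\Delta\big[a(v\star\rho_\ep)\,u^\ep\big]=0,\qquad \partial_t v-\Delta[b\,v]=0,
\end{equation}
with data $(u^{in},v^{in})$. Then for every $\kappa\in\mathcal K$ there is a sequence $\ep\to0$ along which $u^\ep$ converges, weakly in $\Lb^2(Q_T)$ and strongly in $X$, to a function $u_\kappa\geq0$ such that
\[
\|u_\kappa-e^{\kappa t\Delta}u^{in}\|_X\leq\delta.
\]
Each pair $(u_\kappa,v)$ solves the corresponding local system with the same data. Moreover $a(v)^{1/2}u_\kappa\in\Lb^2(Q_T)$, and $v$ and $a(v)$ belong to $\Lb^p(Q_T)$ for all $p<\infty$.
\end{thm}

\begin{remark}
If $u^{in}$ is not constant, $\mathcal K$ has at least two elements and $\delta$ is small, then the functions $u_\kappa$ are distinct. The family $(u^\ep)_\ep$ then has no limit, even in the sense of distributions. The data may be smooth and positive. System \eqref{eq:two} meets every hypothesis of \cite[Theorem 1]{mou} except the upper bound on $a$.
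\end{remark}

The underlying linear statement answers the Question.

\begin{thm}\label{thm:lin}
The following assertions are equivalent.
\begin{itemize}
\item[(i)] Condition \eqref{eq:L} holds.
\item[(ii)] For all $\mu\in\mathscr A_g$ and $z^0\in\Lb^2(\T^N)$, problem \eqref{eq:kol} has exactly one solution with $\mu^{1/2}z\in\Lb^2(Q_T)$.
\item[(iii)] For all $\mu\in\mathscr A_g$ and all smooth positive $z^0$, problem \eqref{eq:kol} has at most one non-negative solution.
\item[(iv)] The answer to the Question is positive for all $\mu\in\mathscr A_g$.
\end{itemize}
When they fail, there are counterexamples with $\mu\geq1$ and $\mu\in\Lb^p(Q_T)$ for all $p<\infty$.
\end{thm}

\begin{remark}
For $g(s)=\log^\beta(e^\beta+s)$, $\beta\geq1$, condition \eqref{eq:L} means $\beta\leq2$. Taking $\beta=2$ and $V=\exp(c\sqrt\mu/2)$, we see that the answer to the Question is positive if $\exp(c\sqrt\mu)\in\Lb^1(Q_T)$ for some $c>0$. For each $\gamma\in(0,1/2)$, taking $2<\beta<1/\gamma$ gives a counterexample with $\exp(\mu^\gamma)\in\Lb^1(Q_T)$.
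\end{remark}

\section{The Kolmogorov equation}\label{sec:kol}
\begin{definition}\label{def:sol}
We call $(w,m)\in\Lb^1(Q_T)^2$ a \emph{conservative pair} if $\partial_tw=\Delta m$ and $w(0)=0$, that is, if $w(t)=\Delta\int_0^tm$ in $\mathscr D'(\T^N)$ for almost every $t$. We use this formula to define $w(t)$ for every $t\in[0,T]$.

A function $z$ is a \emph{solution} of \eqref{eq:kol} if $(z-z^0,\mu z)$ is a conservative pair. It has \emph{finite energy} if $\mu^{1/2}z\in\Lb^2(Q_T)$.
\end{definition}

\subsection{Preliminary estimates}
For a conservative pair we have $\partial_t\widehat w(j)=-4\pi^2|j|^2\widehat m(j)$ and $\widehat w(0)=0$. Multiply by $\overline{\widehat w(j)}/(4\pi^2|j|^2)$, integrate in time and sum over $j\neq0$. This gives the duality identity
\begin{equation}\label{eq:id}
\frac12\|w(\tau)\|_{-1}^2+\int_0^\tau\!\!\int_{\T^N}m\,w=0
\end{equation}
for every $\tau\in[0,T]$, provided that $w,m\in\Lb^2(Q_T)$. The identity also holds for any conservative pair after mollification in $x$.

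Suppose that $\mu$ lies between two positive constants and that $z^0\in\Lb^2(\T^N)$. By \cite[Theorem 3 and Proposition 2]{mou}, problem \eqref{eq:kol} then has a unique solution in $\Lb^2(Q_T)$. We denote it by $z[\mu]$, the datum being clear from the context. It is non-negative if $z^0$ is, and
\begin{equation}\label{eq:dual}
\|\mu^{1/2}z[\mu]\|_2\leq C_N\big(1+\|\mu\|_1^{1/2}\big)\|z^0\|_{\Lb^2}.
\end{equation}
The next two lemmas are standard consequences of the duality method. The second follows the beginning of the proof of \cite[Proposition 3]{mou}.

\begin{lem}\label{lem:fatou}
Let $\mu\geq0$ be measurable and $z^0\in\Lb^2(\T^N)$. Every non-negative solution $z$ of \eqref{eq:kol} has finite energy, and $\sup_\tau\|z(\tau)-z^0\|_{-1}<\infty$.
\end{lem}
\begin{proof}
Let $z_\ep$, $m_\ep$ and $z^0_\ep$ be mollifications of $z$, $\mu z$ and $z^0$. Put $\Psi=\int_0^\tau m_\ep$, so that $\|\nabla\Psi\|_{\Lb^2}=\|z_\ep(\tau)-z_\ep^0\|_{-1}$. By \eqref{eq:id} and the Poincaré--Wirtinger inequality,
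\[
\frac12\|\nabla\Psi\|_{\Lb^2}^2+\int_0^\tau\!\!\int_{\T^N}m_\ep z_\ep=\int_{\T^N}\Psi z_\ep^0\leq\|z^0\|_{\Lb^2}\big(\|\nabla\Psi\|_{\Lb^2}+\|\mu z\|_1\big).
\]
Since $m_\ep z_\ep\geq0$, both terms on the left are bounded independently of $\ep$ and $\tau$. We conclude by Fatou's lemma.
\end{proof}

\begin{lem}\label{lem:weak}
Let $\mu_n\in\Lb^\infty(Q_T)$ have a common positive lower bound and converge to $\mu$ in $\Lb^1(Q_T)$. Fix $z^0\in\Lb^2(\T^N)$. A subsequence of $z_n=z[\mu_n]$ converges, weakly in $\Lb^2(Q_T)$ and strongly in $X$, to a finite-energy solution $z$ of \eqref{eq:kol}. Along it,
\[
\mu_n^{1/2}z_n\rightharpoonup\mu^{1/2}z\ \text{ in }\Lb^2(Q_T),\qquad \mu_nz_n\rightharpoonup\mu z\ \text{ in }\Lb^1(Q_T).
\]
\end{lem}
\begin{proof}
By \eqref{eq:dual}, $\mu_n^{1/2}z_n$ and $z_n$ are bounded in $\Lb^2(Q_T)$. Extract a weak limit $z$ of $z_n$. Since $\mu_n^{1/2}\to\mu^{1/2}$ strongly in $\Lb^2(Q_T)$, the two displayed limits follow one after the other, and $z$ solves \eqref{eq:kol}. Convergence in $X$ follows from Theorem~\ref{thm:simon}.
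\end{proof}

For $\theta>0$, let $R_\theta f$ be the solution $y$ of
\[
\partial_ty-\theta\Delta y=\theta\Delta f,\qquad y(0)=0.
\]
It is unique, as one sees on Fourier coefficients. Theorem~\ref{thm:mr} and a dilation in time give
\begin{equation}\label{eq:mr}
\|R_\theta f\|_p\leq C_{p,N}\|f\|_p,\qquad 1<p<\infty,
\end{equation}
with a constant \emph{independent of $\theta$}. A first consequence is a uniform stability estimate for bounded coefficients. The gain of integrability in its proof is the improved duality lemma of \cite{cdf}.

\begin{lem}\label{lem:unif}
Fix $K>1$ and $z^0\in\Lb^\infty(\T^N)$. There are $C,\gamma>0$ such that
\[
\|z[\mu]-z[\nu]\|_2\leq C\|\mu-\nu\|_1^\gamma
\]
for all measurable $\mu,\nu:Q_T\to[1,K]$.
\end{lem}
\begin{proof}
Put $S=\mathrm{Id}+2R_1$. For $f\in\Lb^2(Q_T)$, the pair $(w,m)=(R_1f,f+R_1f)$ is conservative, and $(Sf)^2-f^2=4mw$. Hence $\|Sf\|_2\leq\|f\|_2$ by \eqref{eq:id}. Let $c=(K-1)/(K+1)$. By \eqref{eq:mr} and the Riesz--Thorin theorem, $c\|S\|_{\Lb^p\to\Lb^p}<1$ for some $p>2$.

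Set $h_\mu=(\mu+1)z[\mu]$ and $c_\mu=(\mu-1)/(\mu+1)\in[0,c]$. From $z[\mu]=e^{t\Delta}z^0+R_1(c_\mu h_\mu)$ we get
\[
h_\mu=S(c_\mu h_\mu)+2e^{t\Delta}z^0.
\]
The Neumann series for this equation converges in both $\Lb^2$ and $\Lb^p$, so $\|h_\mu\|_p\leq C$ uniformly in $\mu$. Subtracting the equations for $\mu$ and $\nu$ gives
\[
(1-c)\|h_\mu-h_\nu\|_2\leq\|\mu-\nu\|_r\|h_\nu\|_p,\qquad \frac1r+\frac1p=\frac12.
\]
To finish, use $z[\mu]=h_\mu/(\mu+1)$ and $\|\mu-\nu\|_r\leq K\|\mu-\nu\|_1^{1/r}$.
\end{proof}

\subsection{The duality identity for unbounded coefficients}
Put $\Lambda(r)=\min(r^8,r^{8/7})$ for $r\geq0$. This function is increasing, and $\Lambda(Cr)\leq C^8\Lambda(r)$ for $C\geq1$. The following lemma truncates a conservative pair while keeping it conservative.

\begin{lem}\label{lem:trunc}
Let $(w,m)\in\Lb^{8/7}(Q_T)^2$ be a conservative pair. For $\theta\geq1$ and $\lambda>0$, set
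\[
h=\theta^{-1/2}|m|+\theta^{1/2}|w|,\qquad G=\{h\leq\lambda\},\qquad E=\lambda^2\int_{Q_T}\Lambda(h/\lambda).
\]
There is a conservative pair $(\widetilde w,\widetilde m)\in\Lb^2(Q_T)^2$ such that
\[
\|\widetilde w-w\one_G\|_2^2+\|\widetilde m\widetilde w-mw\one_G\|_1\leq C_NE.
\]
\end{lem}
\begin{proof}
Let $f=\theta^{-1/2}m-\theta^{1/2}w$. Then $|f|\leq h$ and $\theta^{1/2}w=R_\theta f$. We can therefore define a function $e$ by either of the formulas
\[
e=R_\theta(f\one_G)-\theta^{1/2}w\one_G=\theta^{1/2}w\one_{G^c}-R_\theta(f\one_{G^c}).
\]
Applying \eqref{eq:mr} to each of them, we obtain
\[
\|e\|_8\lesssim\|h\one_G\|_8\leq\lambda^{3/4}E^{1/8},\qquad
\|e\|_{8/7}\lesssim\|h\one_{G^c}\|_{8/7}\leq\lambda^{-3/4}E^{7/8}.
\]
The exponents $8$ and $8/7$ are conjugate, so $\|e^2\|_1+\|eh\one_G\|_1\lesssim E$. Now set
\[
\widetilde w=w\one_G+\theta^{-1/2}e,\qquad \widetilde m=m\one_G+\theta^{1/2}e.
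\]
Both functions lie in $\Lb^8(Q_T)$. They satisfy $\theta^{1/2}\widetilde w=R_\theta(f\one_G)$ and $\widetilde m=\theta\widetilde w+\theta^{1/2}f\one_G$, so they form a conservative pair. Finally, $|\widetilde w-w\one_G|\leq|e|$ and $|\widetilde m\widetilde w-mw\one_G|\leq|e|h\one_G+e^2$.
\end{proof}

\begin{Propo}\label{prop:id}
Assume \eqref{eq:L}. Let $\mu\in\mathscr A_g$ and $z^0\in\Lb^\infty(\T^N)$. Every finite-energy solution of \eqref{eq:kol} satisfies, for almost every $\tau\in(0,T)$,
\begin{equation}\label{eq:energy}
\frac12\|z(\tau)-z^0\|_{-1}^2+\int_0^\tau\!\!\int_{\T^N}\mu z^2=\int_0^\tau\!\!\int_{\T^N}\mu z\,z^0.
\end{equation}
\end{Propo}
\begin{proof}
Let $V$ be as in the definition of $\mathscr A_g$. Put $w=z-z^0$, $m=\mu z$ and $D=\mu z^2+|z^0|^2$. Then $w\in\Lb^2(Q_T)$, and $D$ and $mw$ are integrable. Also $m\in\Lb^{4/3}(Q_T)$, because $\mu^{1/2}\in\Lb^4(Q_T)$.

For $k\geq0$ we apply Lemma~\ref{lem:trunc} with
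\[
\lambda_k=2^k,\qquad\theta_k=\sqrt{g(8^k)},
\]
and call the resulting objects $h_k$, $G_k$, $E_k$, $w_k$ and $m_k$. Condition \eqref{eq:L} says that $\sum_k1/\theta_k=\infty$. Since $\theta_{k+1}\leq\sqrt8\,\theta_k$, the numbers $\ell_k=\lambda_k\theta_k^{-1/2}$ satisfy $\ell_{k+1}\geq2^{1/4}\ell_k$.

We claim that $\sum_kE_k/\theta_k<\infty$. The lower bound on $\mu$ gives
\[
h_k^2\lesssim\Big(\frac{\mu}{\theta_k}+\theta_k\Big)D.
\]
Where $V\leq8^k$ we have $\mu\lesssim\theta_k^2$, and so $h_k^2\lesssim\theta_kD$. Where $V>8^k$ we have $\mu+\theta_k\lesssim g(V)\lesssim V$, and so $h_k^2\lesssim VD$. Therefore, pointwise,
\begin{align*}
\sum_k\frac{\lambda_k^2}{\theta_k}\Lambda\Big(\frac{h_k}{\lambda_k}\Big)
&\lesssim D\sum_k\min\bigg\{\Big(\frac{\sqrt D}{\ell_k}\Big)^6,\Big(\frac{\ell_k}{\sqrt D}\Big)^{6/7}\bigg\}+(VD)^{4/7}\sum_{k:\,8^k<V}\lambda_k^{6/7}\\
&\lesssim D+V^{6/7}D^{4/7}\lesssim D+V^2,
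\end{align*}
where we compared the sums with geometric series and used Young's inequality. Integrating over $Q_T$ proves the claim.

Since $\sum_k1/\theta_k$ diverges, $E_k\to0$ along a subsequence. Moreover $h_k/\lambda_k\leq|m|/\lambda_k+|w|/\ell_k\to0$ almost everywhere, so $\one_{G_k}\to1$ almost everywhere. Along the subsequence, Lemma~\ref{lem:trunc} and dominated convergence give
\[
w_k\to w\ \text{ in }\Lb^2(Q_T),\qquad m_kw_k\to mw\ \text{ in }\Lb^1(Q_T).
\]
After a further extraction, $w_k(\tau)\to w(\tau)$ in $\Lb^2(\T^N)$ for almost every $\tau$. We pass to the limit in \eqref{eq:id} for the pairs $(w_k,m_k)$.
\end{proof}

\subsection{Uniqueness and stability}
As in \cite{mou}, strong convergence will follow from the convergence of the energies.

\begin{Propo}\label{prop:stab}
Assume \eqref{eq:L}. Let $\mu\in\mathscr A_g$ and $z^0\in\Lb^2(\T^N)$. Then \eqref{eq:kol} has a unique finite-energy solution $z$, which is non-negative if $z^0$ is. If $\mu_n\in\Lb^\infty(Q_T)$ have a common positive lower bound and converge to $\mu$ in $\Lb^1(Q_T)$, then $z[\mu_n]\to z$ in $\Lb^2(Q_T)$.
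\end{Propo}
\begin{proof}
Existence and non-negativity follow from Lemma~\ref{lem:weak} with $\mu_n=\min(\mu,n)$. Uniqueness follows from \eqref{eq:energy}, applied to the difference of two solutions. Consequently, the convergences of Lemma~\ref{lem:weak} hold for the whole sequence $z_n=z[\mu_n]$.

By \eqref{eq:dual}, the linear maps $z^0\mapsto z_n$ and $z^0\mapsto z$ are uniformly bounded from $\Lb^2(\T^N)$ to $\Lb^2(Q_T)$. It is thus enough to prove strong convergence when $z^0$ is bounded. Extend $\mu_n$ and $\mu$ by $1$ for $T\leq t<T+1$, and choose $\tau>T$ for which the extended solution $z$ satisfies \eqref{eq:energy}. By \eqref{eq:id}, each $z_n$ satisfies the same identity with coefficient $\mu_n$.

Since $\mu_nz_n\rightharpoonup\mu z$ in $\Lb^1$, the right-hand sides converge, and $z_n(\tau)\to z(\tau)$ in $\mathscr D'(\T^N)$. The lower semicontinuity of $\|\cdot\|_{-1}$ then gives
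\[
\limsup_n\int_{Q_\tau}\mu_nz_n^2\leq\int_{Q_\tau}\mu z^2.
\]
Hence $\mu_n^{1/2}z_n\to\mu^{1/2}z$ strongly in $\Lb^2(Q_\tau)$. The functions $\mu_n^{-1/2}$ are uniformly bounded and converge in measure, so $z_n\to z$ strongly as well.
\end{proof}

\subsection{Two homogenization rules}
We need the classical rules without any regularity assumption on the two phases.

\begin{lem}\label{lem:hom}
Fix $z^0\in\Lb^2(\T^N)$ and measurable $\mu_0,\mu_1:Q_T\to[1,K]$. Let $\chi:\R\to\{0,1\}$ be measurable and $1$-periodic, with mean $\vartheta$. As the integer $n$ tends to infinity, the following limits hold in $X$:
\begin{itemize}
\item[(i)] $z\big[(1-\chi(nt))\mu_0+\chi(nt)\mu_1\big]\to z\big[(1-\vartheta)\mu_0+\vartheta\mu_1\big]$;
\item[(ii)] $z\big[(1-\chi(nx_1))\mu_0+\chi(nx_1)\mu_1\big]\to z\big[\big((1-\vartheta)/\mu_0+\vartheta/\mu_1\big)^{-1}\big]$.
\end{itemize}
\end{lem}
\begin{proof}
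Let $z_n$ be the solution, and let $m_n$ be its product with the oscillating coefficient. By \eqref{eq:dual} and Theorem~\ref{thm:simon}, along a subsequence $z_n\rightharpoonup z$ and $m_n\rightharpoonup m$ in $\Lb^2(Q_T)$, and $z_n\to z$ in $X$. The pair $(z-z^0,m)$ is conservative. By uniqueness for bounded coefficients, it suffices to identify the relation between $m$ and $z$. Fix $\varphi\in\mathscr C_c^\infty(Q_T)$.

In case (i), take $H$ periodic with $H'=\chi-\vartheta$. Testing the equation with $n^{-1}H(nt)\varphi$, which is admissible by density, gives
\[
\int_{Q_T}(\chi(nt)-\vartheta)z_n\varphi=O(1/n).
\]
Thus $\chi(nt)z_n\rightharpoonup\vartheta z$ in $\Lb^2(Q_T)$, and $m=((1-\vartheta)\mu_0+\vartheta\mu_1)z$.

In case (ii), take $H$ periodic with $H''=\chi-\vartheta$, and test with $n^{-2}H(nx_1)\varphi$. In the same way we get $\chi(nx_1)m_n\rightharpoonup\vartheta m$. Therefore $z=((1-\vartheta)/\mu_0+\vartheta/\mu_1)m$.
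\end{proof}

\section{Proof of the main results}\label{sec:proof}
\subsection{Convergence below the threshold}
\begin{proof}[Proof of Theorem~\ref{thm:pos}]
We solve both systems starting from the last equation. For fixed $n$, conservation of mass shows that each $u_j^n\star\rho_j^n$ is bounded. Each equation of \eqref{eq:nl} therefore has a bounded coefficient, and hence exactly one non-negative solution in $\Lb^2(Q_T)$. By Lemma~\ref{lem:fatou} it has no other non-negative solution. The same applies to the last equation of \eqref{eq:loc}, and $u_I^n=u_I$.

Suppose that $U=(u_j)_{j>i}$ is uniquely determined and that $u_j^n\to u_j$ in $\Lb^2(Q_T)$ for $j>i$. Then
\[
\|u_j^n\star\rho_j^n-u_j\|_2\leq\|u_j^n-u_j\|_2+\|u_j\star\rho_j^n-u_j\|_2\longrightarrow0.
\]
Since $a_i$ is continuous and grows at most linearly, Vitali's theorem shows that the coefficient of the $i$-th equation of \eqref{eq:nl} converges in $\Lb^1(Q_T)$ to $\mu=a_i(\cdot,U)$. Taking $V=|U|$, we see that $\mu\in\mathscr A_g$. By Proposition~\ref{prop:stab} and Lemma~\ref{lem:fatou}, the $i$-th equation of \eqref{eq:loc} has exactly one non-negative solution $u_i$, and $u_i^n\to u_i$ in $\Lb^2(Q_T)$.
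\end{proof}

\subsection{Non-convergence above the threshold}\label{sub:neg}
\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Throughout the proof, $z[\mu]$ has initial datum $u^{in}$. The function $v$ will be a limit of smooth functions $v_k$, with $v_k$ close to a level $s_k$ on a small set $O_k$. A convolution at a suitable scale $\ep_k$ will see $v_k$ but none of the finer oscillations.

\medskip
\noindent\emph{Step 1: the levels.}
Since \eqref{eq:L} fails, $\sum_lg(2^l)^{-1/2}<\infty$. Choose a non-decreasing sequence of integers $N_l\to\infty$ such that $1\leq N_l\leq2^l$ and $\sum_lN_l\,g(2^l)^{-1/2}<\infty$. Take $l_0$ with $N_{l_0}\geq10/\delta$. Divide each interval $[2^l,2^{l+1}]$, $l\geq l_0$, into $N_l$ equal parts. Let $s_0<s_1<\cdots$ be all the endpoints, and put $\sigma_k=s_{k+1}-s_k$. Then
\begin{equation}\label{eq:levels}
\sigma_k\geq1,\quad\sigma_{k+1}\leq2\sigma_k,\quad\frac{\sigma_k}{s_k}\leq\frac\delta{10},\quad\frac{\sigma_k}{s_k}\to0,\quad\sum_kg(s_k)^{-1/2}<\infty.
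\end{equation}
In particular $s_k=e^{o(k)}$.

\medskip
\noindent\emph{Step 2: a chain of means with several values.}
Let $A\geq1$ be a large constant, and set
\[
\beta_0=1,\qquad\beta_k=A\sqrt{g(s_k)}\quad(k\geq1),\qquad\vartheta_k=\frac{\beta_k}{4\beta_{k+1}}\leq\frac14,\qquad K_k=\beta_{k+1}^2.
\]
We claim that, for each $\kappa\in\mathcal K$, there are numbers $\alpha_k^\kappa,\widehat\alpha_k^\kappa\in[1,K_k]$ with $\alpha_0^\kappa=\kappa$ and
\begin{equation}\label{eq:means}
\alpha_k^\kappa=(1-\vartheta_k)+\vartheta_k\widehat\alpha_k^\kappa,\qquad
\frac1{\widehat\alpha_k^\kappa}=\frac34\cdot\frac1{K_k}+\frac14\cdot\frac1{\alpha_{k+1}^\kappa}.
\end{equation}
The essential point is that $\vartheta_k$ and $K_k$ are the same for all $\kappa$.

Write $\alpha_k^\kappa=\beta_k\xi_k$ and $\widehat\alpha_k^\kappa=4\beta_{k+1}\eta_k$. Then \eqref{eq:means} becomes
\[
\xi_0=\kappa,\qquad\eta_k=\xi_k-\frac{1-\vartheta_k}{\beta_k},\qquad\xi_{k+1}=\frac{\eta_k}{1-3\eta_k/\beta_{k+1}}.
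\]
We have $\eta_0\in[\kappa-1,\kappa]$. Let $J=[(\kappa-1)/2,2\kappa]$. If $\eta_k\in J$ and $A\geq12\kappa$, then
\[
|\xi_{k+1}-\eta_k|+|\eta_{k+1}-\xi_{k+1}|\leq\frac{24\kappa^2+1}{\beta_{k+1}}.
\]
By \eqref{eq:levels}, the sum over $k\geq0$ of the right-hand side is at most $(\kappa-1)/2$ when $A$ is large. By induction, all the $\xi_k$ and $\eta_k$ then lie in $J$. Increasing $A$ if necessary gives $\alpha_k^\kappa,\widehat\alpha_k^\kappa\in[1,K_k]$ for every $k$. As $\mathcal K$ is finite, one value of $A$ serves for all $\kappa$.

\medskip
\noindent\emph{Step 3: the rate $a$.}
Let $(\kappa_k)_k$ take each value in $\mathcal K$ infinitely often. For each $k$ we prescribe four values:
\[
\begin{array}{c|cccc}
s&s_k-\sigma_k/3&s_k-\sigma_k/6&s_k&s_k+\sigma_k/6\\ \hline
a(s)&K_k&1&\alpha_k^{\kappa_k}&1
\end{array}
\]
By \eqref{eq:levels}, these points, listed for $k=0,1,\dots$, form an increasing sequence with gaps at least $1/6$. Choose $a$ smooth and equal to the prescribed value on the closed interval of radius $1/20$ around each point. Take it monotone between consecutive intervals, and constant to the left of the first one.

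Then $a\geq1$ on $\R$, and $a\leq K_k$ on $(-\infty,s_k+1/20]$. For $s\in[s_k,s_{k+1}]$,
\[
a(s)\leq K_{k+1}=A^2g(s_{k+2})\leq4A^2g(s).
\]
Thus $a(s)\leq Cg(|s|)$ on $\R$.

\medskip
\noindent\emph{Step 4: the inductive scheme.}
Start from $O_0=Q_T$ and $v_0=q_0=s_0$. We shall construct open sets $O_k$ and functions $W_k\in\mathscr C_c^\infty(O_k)$, and put
\[
v_{k+1}=v_k+\Delta W_k,\qquad q_{k+1}=q_k+\partial_tW_k.
\]
Each pair $(v_k-s_0,q_k)$ is then conservative. Define
\[
\mu_k^\kappa=\alpha_k^\kappa\one_{O_k}+a(v_k)\one_{Q_T\setminus O_k},\qquad e_k=\frac{1-2^{-k}}{20}.
\]

Once $v_k$ is known, we fix a scale $\ep_k$ as follows. By Lemma~\ref{lem:unif} and the continuity of $a$, there is $\omega_k>0$ such that
\begin{equation}\label{eq:omega}
\|\widetilde v-v_k\|_\infty\leq\omega_k\quad\Longrightarrow\quad\|z[a(\widetilde v)]-z[a(v_k)]\|_2\leq2^{-k}.
\end{equation}
With $\ep_{-1}=1$, choose $0<\ep_k\leq\ep_{k-1}/2$ such that
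\begin{equation}\label{eq:eps}
\ep_k\big(1+\|\nabla_{t,x}v_k\|_\infty\big)\leq2^{-k}\omega_k.
\end{equation}

We require the following properties for every $k$:
\begin{itemize}
\item[(a$_k$)] $|v_k-s_k|\leq e_k$ and $|q_k-s_k|\leq e_k$ on $O_k$;
\item[(b$_k$)] $|v_{k+1}-s_k|$ and $|q_{k+1}-s_k|$ are at most $\sigma_k+1/20$ on $O_k$;
\item[(c$_k$)] $O_{k+1}$ has compact closure in $O_k$, and $|O_{k+1}|\leq|O_k|/2$;
\item[(d$_k$)] $\|W_k\|_\infty\leq2^{-k}\ep_k^3$;
\item[(e$_k$)] $\|z[\mu_{k+1}^\kappa]-z[\mu_k^\kappa]\|_X\leq2^{-k-1}\delta$ for all $\kappa\in\mathcal K$.
\end{itemize}
Property (a$_0$) is clear. Properties (b$_0$),\dots,(b$_k$) imply that $v_{k+1}\leq s_{k+1}+1/20$ everywhere, and hence that $1\leq\mu_{k+1}^\kappa\leq K_{k+1}$.

\medskip
\noindent\emph{Step 5: the inductive step.}
Suppose that $O_k$, $v_k$ and $q_k$ have been constructed and satisfy (a$_k$). We choose $W_k$ and $O_{k+1}$ so that (b$_k$)--(e$_k$) and (a$_{k+1}$) hold.

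Let $\chi$ and $\psi$ be the $1$-periodic indicator functions of $[0,\vartheta_k]$ and $[0,1/4]$. Fix a smooth $1$-periodic function $p$ with mean zero, $|p|\leq1$, and $p=1$ on $[0,1/4]$. On $\T^2$, define the step function
\[
r(\tau,y)=\begin{cases}
1&\text{if }\chi(\tau)=1,\ \psi(y)=1,\\
-1/3&\text{if }\chi(\tau)=1,\ \psi(y)=0,\\
\frac16\operatorname{sign}(\sin2\pi y)&\text{if }\chi(\tau)=0.
\end{cases}
\]
It has mean zero in $y$ for every $\tau$.

Let $\iota>0$ be small; its value will be fixed below. Mollifying $r$ on $\T^2$ gives a smooth function $r_\iota$ with $|r_\iota|\leq1$ and mean zero in $y$. We can arrange that $r_\iota=r$ on a finite union $U$ of open rectangles, with $|U|\geq1-\iota$, on each of which $\chi$, $\psi$ and $r$ are constant. Take smooth periodic functions $P$ and $H$ with $P'=p$ and $\partial_y^2H=r_\iota$. Take also $\zeta\in\mathscr C_c^\infty(O_k)$ with $0\leq\zeta\leq1$, equal to $1$ on an open set $O'$ such that $|O_k\setminus O'|\leq\iota$.

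For positive integers $n$ and $n'$, set
\begin{align*}
W_k&=\sigma_k\,\zeta\,\Big(\frac{P(nt)}{n}+\frac{H(nt,n'x_1)}{(n')^2}\Big),\\
O''&=\{(t,x)\in O':(nt,n'x_1)\in U\},\\
O_{k+1}&=\{(t,x)\in O'':\chi(nt)=\psi(n'x_1)=1\}.
\end{align*}
Both sets are open and contained in the support of $\zeta$. In the rest of this step, we let $n'\to\infty$ first and $n\to\infty$ afterwards. ``Eventually'' means for all large $n$ and, given $n$, for all large $n'$.

In this iterated limit, the three functions
\[
W_k,\qquad\partial_tW_k-\sigma_k\zeta\,p(nt),\qquad\Delta W_k-\sigma_k\zeta\,r_\iota(nt,n'x_1)
\]
tend to zero uniformly. Hence (b$_k$) and (d$_k$) eventually hold. So does (a$_{k+1}$), because $\zeta=p=r_\iota=1$ on $O_{k+1}$ and $e_{k+1}>e_k$. By periodic averaging, $|O''|$ tends to $|U|\,|O'|$, and the limit of $|O_{k+1}|$ is at most $|O_k|/16$. Thus, eventually, (c$_k$) holds and $|O_k\setminus O''|\leq(T+2)\iota$.

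It remains to obtain (e$_k$). Let $\nu^\kappa_{n,n'}$ equal $\mu_k^\kappa$ outside $O_k$, and on $O_k$ let
\[
\nu^\kappa_{n,n'}=(1-\chi(nt))+\chi(nt)\Big[(1-\psi(n'x_1))K_k+\psi(n'x_1)\alpha_{k+1}^\kappa\Big].
\]
On $O''$, the function $v_{k+1}$ is eventually within $1/20$ of $s_k+\sigma_kr(nt,n'x_1)$. The table in Step 3 then shows that $\mu_{k+1}^\kappa=\nu^\kappa_{n,n'}$ on $O''$. These two coefficients also agree outside $O_k$. Therefore, eventually,
\[
\|\mu_{k+1}^\kappa-\nu^\kappa_{n,n'}\|_1\leq K_{k+1}(T+2)\iota.
\]
The constants of Lemma~\ref{lem:unif} for $K=K_{k+1}$ do not depend on $\iota$, $n$ or $n'$. We can thus fix $\iota$ at the outset so that this bound implies
\[
\|z[\mu_{k+1}^\kappa]-z[\nu^\kappa_{n,n'}]\|_X\leq2^{-k-2}\delta.
\]

Now apply Lemma~\ref{lem:hom}(ii) and the second relation in \eqref{eq:means}. As $n'\to\infty$, $z[\nu^\kappa_{n,n'}]$ converges in $X$ to the solution whose coefficient is $(1-\chi(nt))+\chi(nt)\widehat\alpha_k^\kappa$ on $O_k$, and $\mu_k^\kappa$ elsewhere. By Lemma~\ref{lem:hom}(i) and the first relation in \eqref{eq:means}, that solution converges to $z[\mu_k^\kappa]$ as $n\to\infty$. Since $\mathcal K$ is finite, (e$_k$) eventually holds. We fix $n$ and $n'$ for which all these properties hold.

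\medskip
\noindent\emph{Step 6: the functions $v$ and $b$.}
By (c$_k$), the set $\Sigma=\bigcap_kO_k$ is compact and negligible. On $\overline{Q_T}\setminus\Sigma$, the sequences $v_k$ and $q_k$ are locally eventually constant in $k$, so their limits $v$ and $q$ are smooth there. Both limits equal $s_0$ near $t=0$ and $t=T$. By (b$_k$),
\[
|v-s_k|\leq2\sigma_k,\qquad|q-s_k|\leq2\sigma_k\qquad\text{on }O_k\setminus O_{k+1}.
\]
Since $|O_k|\leq2^{-k}T$ and $s_k=e^{o(k)}$, we have $v_k\to v$ and $q_k\to q$ in $\Lb^p(Q_T)$ for every $p<\infty$. In particular $(v-s_0,q)$ is a conservative pair, and $a(v)$ lies in all these spaces.

Set $b=q/v$ outside $\Sigma$, and $b=1$ on $\Sigma$. On $O_k\setminus O_{k+1}$ we have $v>0$ and
\[
|b-1|\leq\frac{4\sigma_k}{s_k-2\sigma_k}\leq\frac{5\sigma_k}{s_k}.
\]
This bound is at most $\delta/2$ and tends to zero as $k\to\infty$. Each $O_k$ is a neighbourhood of $\Sigma$, so $b$ is continuous on $\overline{Q_T}$. Thus $v$ is the unique non-negative solution of $\partial_tv=\Delta(bv)$ with datum $v^{in}=s_0$.

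\medskip
\noindent\emph{Step 7: selection by the interaction range.}
Let $\rho$ be a mollifier, so that $u^\ep=z[a(v\star\rho_\ep)]$. We have
\[
v\star\rho_{\ep_k}-v_k=(v_k\star\rho_{\ep_k}-v_k)+\Big(\sum_{l\geq k}W_l\Big)\star\Delta\rho_{\ep_k}.
\]
By (d$_l$) for $l\geq k$, the sum is bounded by $2\ep_k^3$. Using \eqref{eq:eps}, we obtain
\[
\|v\star\rho_{\ep_k}-v_k\|_\infty\leq C_\rho\,\ep_k\big(1+\|\nabla v_k\|_\infty\big)\leq C_\rho2^{-k}\omega_k.
\]
For large $k$, \eqref{eq:omega} therefore gives $\|u^{\ep_k}-z[a(v_k)]\|_2\leq2^{-k}$.

By (a$_k$) and Step 3, $a(v_k)=\mu_k^{\kappa_k}$. Also $\mu_0^\kappa$ is the constant $\kappa$. Summing (e$_l$) over $l<k$, with $\kappa=\kappa_k$, we find that for large $k$
\[
\|u^{\ep_k}-e^{\kappa_kt\Delta}u^{in}\|_X\leq\delta+2^{-k}.
\]
Finally, $a(v\star\rho_\ep)\to a(v)$ in $\Lb^1(Q_T)$, since $a$ is continuous and grows at most linearly. For each $\kappa\in\mathcal K$, apply Lemma~\ref{lem:weak} along the indices $k$ with $\kappa_k=\kappa$. The resulting limit $u_\kappa$ has all the stated properties.
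\end{proof}

\subsection{The dual problem}
\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Proposition~\ref{prop:stab} gives (i)$\Rightarrow$(ii), and Lemma~\ref{lem:fatou} gives (ii)$\Rightarrow$(iii).

Write $\check\mu(t,x)=\mu(T-t,x)$. The class $\mathscr A_g$ is invariant under this reversal. Let $\Phi$ be as in the Question, and set $z(t)=\Delta\Phi(T-t)$. Then $\Phi(T-t)=\int_0^t\check\mu z$, so $z$ is a finite-energy solution with coefficient $\check\mu$ and zero datum. Under (ii) it vanishes, and so does $\Phi$. This proves (ii)$\Rightarrow$(iv).

Suppose now that (i) fails. Apply Theorem~\ref{thm:neg} with $u^{in}=2+\cos2\pi x_1$, $\mathcal K=\{2,3\}$ and $\delta$ small. The coefficient $\mu=a(v)\geq1$ belongs to $\mathscr A_g$ and to every $\Lb^p(Q_T)$, $p<\infty$. It admits two distinct non-negative finite-energy solutions with datum $u^{in}$, so (iii) fails. Let $y$ be their difference, and put
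\[
\Phi(t)=\int_0^{T-t}\mu y.
\]
Then $\Delta\Phi(t)=y(T-t)$, so $\Phi\neq0$, while
\[
\partial_t\Phi+\check\mu\Delta\Phi=0,\qquad\Phi(T)=0.
\]
We check that $\Phi$ has the regularity required in the Question. Both $\check\mu^{1/2}\Delta\Phi$ and $\check\mu^{-1/2}\partial_t\Phi$ are square integrable, because $y$ has finite energy. Clearly $\Phi\in\mathscr C^0([0,T];\Lb^1)$. Together with $y\in\Lb^2(Q_T)$, this gives $\Phi\in\Lb^2(0,T;\Hs^2)$. By Lemma~\ref{lem:fatou}, $\|\nabla\Phi(t)\|_{\Lb^2}=\|y(T-t)\|_{-1}$ is bounded on $[0,T]$, so $\Phi(t)$ is bounded in $\Hs^1$. Rellich's theorem then turns continuity in $\Lb^1$ into continuity in $\Lb^2$. Hence (iv) fails for $\check\mu$.
\end{proof}

\section{Comments}\label{sec:com}
\subsection{Autonomous rates}
In \eqref{eq:two}, only $b$ depends explicitly on $(t,x)$. This dependence can be removed by adding two species. Carry out the construction of Subsection~\ref{sub:neg} with cut-off functions depending only on $(t,x_1)$. For $t\notin[0,T]$, extend $b$ by $1$, and $v$ and $v_k$ by $s_0$. Define two positive solutions $u_3$, $u_4$ of the heat equation by
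\[
(u_3-2)+\mathrm i\,(u_4-2)=e^{-4\pi^2t+2\pi\mathrm ix_1}.
\]
Their values determine $(t,x_1)$, so $b=B(u_3,u_4)$ for a continuous function $B$ on $\R^2$ with $|B-1|\leq\delta$. Take $B$ as the rate of the second species.

Convolution with $\rho_\ep$ multiplies the exponential above by a complex number $1+O(\ep)$. This amounts to a translation of size $O(\ep)$ in $(t,x_1)$. For small $\ep$, the second species is therefore the same translate of $v$; its initial datum is unchanged because $v=s_0$ near $t=0$. Since \eqref{eq:eps} controls the space-time gradient, Step 7 still applies. Non-convergence thus occurs for an autonomous system of four species whenever \eqref{eq:L} fails.

\subsection{Scope and perspectives}
The stability result \cite[Proposition 3]{mou} cannot be extended to all integrable limit coefficients. Indeed, in Step 7 the bounded coefficients $a(v\star\rho_\ep)$ converge in $\Lb^1(Q_T)$, while the solutions do not converge. Nor is uniqueness restored by admitting only limits of non-local models, since every $u_\kappa$ is such a limit. Convergence along subsequences is a weaker property, and Theorem~\ref{thm:neg} does not contradict it.

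Condition \eqref{eq:L} is sharp as a \emph{growth} condition on continuous rates. The rate $a$ in our example oscillates, and $b$ is merely continuous. We therefore claim no failure of convergence for the affine rates of the original SKT model. It would be interesting to know how far monotonicity of the rates can replace \eqref{eq:L}. Self-diffusion, non-triangular couplings and reaction terms are not treated here.

\section{Appendix}
\begin{thm}[Maximal regularity]\label{thm:mr}
Let $1<p<\infty$ and $F\in\Lb^p((0,\infty)\times\T^N)$. The solution of $\partial_t\Psi-\Delta\Psi=F$, $\Psi(0)=0$, satisfies
\[
\|\Delta\Psi\|_{\Lb^p((0,\infty)\times\T^N)}\leq C_{p,N}\|F\|_{\Lb^p((0,\infty)\times\T^N)}.
\]
\end{thm}
\begin{proof}
Apply \cite{lam} to the heat semigroup, which is self-adjoint on $\Lb^2(\T^N)$ and contractive on every $\Lb^p(\T^N)$.
\end{proof}

\begin{thm}[Aubin--Lions--Simon]\label{thm:simon}
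If $(z_n)_n$ is bounded in $\Lb^2(Q_T)$, $(m_n)_n$ is bounded in $\Lb^1(Q_T)$ and $\partial_tz_n=\Delta m_n$, then $(z_n)_n$ is relatively compact in $X$.
\end{thm}
\begin{proof}
The sequence $(\partial_tz_n)_n$ is bounded in $\Lb^1(0,T;\Hs^{-s})$ for $s>2+N/2$. Apply \cite[Corollary 4]{sim}.
\end{proof}

\end{document}
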